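\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Unique Ergodicity for Supercritical 3D Navier--Stokes]{Unique Ergodicity for Logarithmically Supercritical, Degenerately Forced 3D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
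\newcommand{\Bs}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We prove that the 3D Navier--Stokes equations with the supercritical dissipation $(-\Delta)^{5/4}/\log(e-\Delta)$, driven by white noise on twelve Fourier modes, have a unique invariant measure, for every viscosity and every strength of the noise. Solutions converge to it in law faster than any power of time.
\end{abstract}

\maketitle

\section{Introduction}

The statistical description of three dimensional turbulence presumes that a fluid stirred at large scales settles into a state which does not remember the initial data. In computations the stirring is usually a random force acting on a few Fourier modes, and the viscous term is often replaced by a hyperviscosity. It is natural to ask how weak this hyperviscosity may be if one is to prove that smooth solutions have a single statistical steady state.

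For the dissipation $(-\Delta)^\alpha$ the energy is scale invariant at the Lions exponent $\alpha=5/4$, and solutions are globally regular for $\alpha\ge5/4$ \cite{Lions}. Tao \cite{Tao} showed that regularity survives a logarithmic weakening of the critical dissipation. Barbato, Morandin and Romito \cite{BMR}, proving a conjecture of Tao, extended this to symbols $|k|^{5/2}/g(|k|)$ with $\int^\infty ds/(sg(s))=\infty$. For the family
\begin{equation}\label{eq:family}
m(k)=\frac{\nu |k|^{5/2}}{\log^a(e+|k|)}
\end{equation}
these results cover $a\le1/2$ and $a\le1$, respectively.

The ergodic theory has not reached this supercritical range. In two dimensions it is well developed \cite{FM,EMS,KS}, including for noise on very few modes \cite{HM06,HM11,KNS} and for weak dissipation \cite{CGV}. In three dimensions, unique ergodicity is known for Galerkin truncations \cite{Romito} and for the tamed equations \cite{RZ}. For Markov selections of weak solutions it is known when all, or all but finitely many, modes are forced \cite{DD,FR,RX}. For stochastic hyperviscous equations at or above the Lions exponent see \cite{Ferrario,QLS}. To our knowledge, uniqueness of the invariant measure under a finite dimensional noise has been open for every $a>0$ in \eqref{eq:family}.

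We settle this question for all $a\le1$, that is, for every member of the family covered by \cite{BMR}. The equations are
\begin{equation}\label{eq:SNS}
du+\bigl(Au+B(u,u)\bigr)dt=\sigma\, dW,\qquad u(0)=u_0,
\end{equation}
on $\mathbb T^3=(\RR/2\pi\ZZ)^3$. Here $A$ is the Fourier multiplier with symbol $m$, $B(u,v)=\Pi(u\cdot\nabla v)$, and $\Pi$ is the Leray projector.

There are two obstacles. The first is that the rate at which two solutions separate is not controlled by the energy dissipation. It also depends on the frequency reached by the energy cascade, so one needs a quantitative regularity theorem which makes this rate integrable, however strong the noise is. The second is that the resulting bounds give moments only for the \emph{logarithms} of the Sobolev norms and of the Jacobian. The hypoelliptic theory of \cite{HM06,HM11} requires moments of these quantities themselves. We deal with the first obstacle by an energy estimate with a Fourier weight fitted to the size of the solution. For the second we use a control which takes finitely many operator values, so that no moments of the Jacobian or of the Malliavin matrix are needed.

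\subsection{Setting and Assumptions on the Dissipation and the Noise}

Let $H$ be the space of real, mean zero, divergence free fields in $L^2(\mathbb T^3)$, with norm $\|\cdot\|$ taken with respect to the normalized Lebesgue measure. We write $\|u\|_s^2=\sum|k|^{2s}|\hat u_k|^2$ and $V=H\cap H^1$. The symbol $m$ is even and satisfies, for some $\nu,s_0>0$,
\begin{equation}\label{eq:m}
\nu\frac{|k|^{5/2}}{g(|k|)}\le m(k)\le \nu^{-1}|k|^{s_0},\qquad k\in\ZZ^3\setminus\{0\}.
\end{equation}
We assume throughout that $g:[1,\infty)\to[2,\infty)$ is nondecreasing, that $g(r)/\sqrt r$ is nonincreasing, and that
\begin{equation}\label{eq:G}
G(r):=\int_1^r\frac{ds}{s\,g(s)}\to\infty\qquad\text{as }r\to\infty.
\end{equation}
This forces $g(r)=o(\sqrt r)$. Thus $m(k)\ge c|k|^2$ and $m(k)/|k|^2\to\infty$. Moreover
\begin{equation}\label{eq:scaling}
g(\lambda r)\le\lambda^{1/2}g(r),\qquad G(\lambda r)\le G(r)+\log\lambda\qquad(\lambda,r\ge1).
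\end{equation}
For uniqueness we require a rate in \eqref{eq:G}, namely
\begin{equation}\label{eq:Grate}
\log g(r)=o\bigl(G(r)^2\bigr)\qquad\text{as }r\to\infty.
\end{equation}
The function $g(r)=\log(e^2r)$ has $G(r)=\log(1+\frac12\log r)$ and satisfies all of these conditions. This covers \eqref{eq:family} for $a\le1$. One may also take $g(r)\asymp\log r\,(\log\log r)^b$ with $b<1/2$.

The noise is $\sigma\,dW=\sum_{j=1}^d\sigma_j\,dW^j$, where the $W^j$ are independent Brownian motions and the $\sigma_j\in H$ are trigonometric polynomials with frequencies $|k|\le N_0$. Put $\Bs(u,v)=B(u,v)+B(v,u)$ and
\[
E_0=\operatorname{span}\{\sigma_j\},\qquad E_{n+1}=E_n+\operatorname{span}\{\Bs(\sigma_j,\psi):\psi\in E_n,\ 1\le j\le d\}.
\]
The noise is called \emph{saturating} if $\bigcup_nE_n$ is dense in $H$. This holds as soon as $E_0$ contains the twelve real modes with $|k|=1$; see Appendix~\ref{app:sat}.

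\subsection{Strong Solutions and the Markov Semigroup}

Equation \eqref{eq:SNS} makes sense for every continuous path $W$ with $W(0)=0$, since $v=u-\sigma W$ solves $\partial_tv+Au+B(u,u)=0$. The operator $A$ commutes with derivatives and dominates $-c\Delta$. Hence the classical energy estimates for strong solutions \cite{CF} apply to $v$ and give the following.

\begin{proposition}[\bf Local Theory]\label{prop:local}
For $u_0\in V$ and a continuous path $W$ there is a unique maximal solution $u\in C([0,T_*);V)$ with $A^{1/2}u\in L^2_{loc}([0,T_*);V)$. It depends continuously on $(u_0,W)$, and $\|u(t)\|_1$ is unbounded if $T_*<\infty$. For every $s$ we have $v\in C^1((0,T_*);H^s)$, and $\|u(t)\|_s$ is bounded in terms of $s$, $t$ and $\sup_{[0,t]}(\|u\|_1+|W|)$.
\end{proposition}

Theorem~\ref{thm:apriori} shows that $T_*=\infty$. We may therefore define the Markov semigroup $\PP_t\phi(u_0)=\E\,\phi(u(t))$ on $V$, which is Feller by continuous dependence.

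\subsection{Notation}

\begin{itemize}
\item[(i)] $C$ and $c$ are positive constants depending on $m$, $g$ and $\sigma$. Further dependence is indicated where it occurs.
\item[(ii)] $P_N$ is the projection onto the frequencies $|k|\le N$, and $Q_N=I-P_N$. The set $\BB_L=\{u\in V:\|u\|_1\le L\}$ is compact in $H$.
\item[(iii)] $\Omega$ is the space of continuous paths $[0,1]\to\RR^d$ starting at $0$, with Wiener measure $\Prb$. Its Cameron--Martin space is $\HH$, with $\|h\|_\HH^2=\int_0^1|h'|^2dt$.
\item[(iv)] For $u_0\in V$ and $W\in\Omega$ we write $S(u_0,W)=u(1)$, and we set
\[
R^2=R(u_0,W)^2=1+\sup_{[0,1]}\|u\|^2+2\int_0^1\|A^{1/2}u\|^2dt,\qquad \GG(u_0)=G(1+\|u_0\|_1).
\]
\end{itemize}

\subsection{Main Results}

The first result is a quantitative and forced version of the theorem of \cite{BMR}, for the functions $g$ considered here.

\begin{theorem}[\bf Linear Bound on the Cascade]\label{thm:apriori}
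For every $u_0\in V$ and every continuous path $W$ the solution is global, and
\begin{equation}\label{eq:apriori}
\sup_{t\in[0,1]}\GG(u(t))\le\GG(u_0)+CR,\qquad \GG(u(1))\le CR.
\end{equation}
\end{theorem}

It matters that $R$ enters linearly. When $g$ is a logarithm, our bound for the separation rate of two solutions is of order $R^2e^{4\GG}$, and $R$ has Gaussian tails. With $R^2$ on the right side of \eqref{eq:apriori}, this bound would be integrable only for weak noise.

\begin{theorem}[\bf Existence and Regularity]\label{thm:existence}
There is an invariant probability measure $\mu$ on $V$ such that $\mu(C^\infty)=1$ and, for some $\kappa>0$,
\[
\int_V\exp\bigl(\kappa\|u\|^2+\kappa\,\GG(u)^2\bigr)\,d\mu(u)<\infty.
\]
\end{theorem}

Neither of these theorems uses \eqref{eq:Grate} or saturation. Our main result is the following.

\begin{theorem}[\bf Uniqueness and Mixing]\label{thm:main}
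Assume that \eqref{eq:Grate} holds and that the noise is saturating. Then $\mu$ is the only invariant probability measure on $V$. For every $p\ge1$ there is a constant $C_p$ such that
\begin{equation}\label{eq:mixing}
\Bigl|\PP_t\phi(u_0)-\int\phi\,d\mu\Bigr|\le\frac{C_p(1+\|u_0\|)}{(1+t)^p}
\end{equation}
for all $t\ge0$, all $u_0\in V$, and all $\phi$ with $|\phi|\le1$ and $|\phi(u)-\phi(\tilde u)|\le\|u-\tilde u\|$. Moreover, the law of $u(t)$ converges weakly to $\mu$ in every $H^s$.
\end{theorem}

No relation between $\nu$ and $\sigma$ is imposed. We do not prove uniqueness in the narrow range where \eqref{eq:G} holds and \eqref{eq:Grate} fails, which contains $g(r)\asymp\log r\log\log r$.

The proof uses several known ideas. As in \cite{CGV}, solutions are compared in the $L^2$ norm of the velocity, which is weaker than the norm of the phase space, and smoothing recovers the stronger topologies. Cancelling a perturbation of the data by a perturbation of the noise, through an approximate inverse of an operator with dense range, goes back to \cite{HM06}. It was done for finite perturbations and bounded noise in \cite{KNS}. Our proof that the range is dense is the quadratic variation argument of \cite{MP}. Restricting the control to a good part of the sample space, in order to weaken the moment hypotheses, appears in \cite{PZZ,PS}. The last step is a version of the scheme of recurrence and squeezing in \cite{KS}.

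\section{A Priori Estimates. Weighted Energy and Moment Bounds}

\subsection{The Weighted Energy Estimate}

Given $\delta\in(0,1]$ and $r_0\ge1$, let $N>r_0$ be the first point at which $1-\delta(G(N)-G(r_0))=\delta/g(N)$. It exists by \eqref{eq:G}. Define
\[
a(r)=\begin{cases}1,&1\le r\le r_0,\\ 1-\delta\bigl(G(r)-G(r_0)\bigr),&r_0\le r\le N,\\ a(N)N/r,&r\ge N,\end{cases}
\qquad w(r)=\frac1{a(r)}.
\]
Since $g(r)/r$ is nonincreasing, for almost every $r$ we have
\begin{equation}\label{eq:a}
0\le-ra'(r)\le\min\Bigl\{\frac{\delta}{g(r)},\,a(r)\Bigr\}.
\end{equation}
Thus $w$ is nondecreasing, $w(r)/r$ is nonincreasing, and
\begin{equation}\label{eq:w}
\frac rN\le w(r)\le\max\Bigl\{1,\frac r{r_0}\Bigr\},\qquad G(N)\le G(r_0)+\frac1\delta.
\end{equation}
We also denote by $w$ the multiplier with symbol $w(|k|)$. The next lemma is proved in Appendix~\ref{app:tri}.

\begin{lemma}[\bf Weighted Trilinear Estimate]\label{lem:tri}
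There is $C_0\ge1$, independent of $\delta$ and $r_0$, such that for all smooth $u\in H$,
\[
|\langle B(u,u),w^2u\rangle|\le C_0\,\delta\,\|wu\|\,\|A^{1/2}wu\|^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
The field $v=u-\sigma W$ satisfies
\begin{equation}\label{eq:v}
\ddt\|v\|^2+2\|A^{1/2}v\|^2=-2\langle A\sigma W+B(u,\sigma W),v\rangle\le C(|W|+|W|^2)(1+\|v\|^2).
\end{equation}
Therefore $R$, computed for the moment on $I=[0,1]\cap[0,T_*)$, is bounded in terms of $\|u_0\|$ and $\sup|W|$. Choose
\[
\delta=\frac1{2C_0R},\qquad r_0=N_0(1+\|u_0\|_1),
\]
and let $F=\|wu\|^2-\|u\|^2$. This function is continuous on $I$ and involves only the frequencies $|k|>r_0$, which are not forced. By \eqref{eq:w}, $F(0)\le r_0^{-2}\|u_0\|_1^2\le1$. Since $\langle B(u,u),u\rangle=0$, Lemma~\ref{lem:tri} gives, for $t>0$,
\[
F'\le2\|A^{1/2}u\|^2-2\bigl(1-C_0\delta\|wu\|\bigr)\|A^{1/2}wu\|^2.
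\]
As long as $\|wu\|\le2R$ we may drop the last term, and then
\[
\|wu(t)\|^2\le\|u(t)\|^2+1+2\int_0^t\|A^{1/2}u\|^2ds\le R^2.
\]
By continuity this holds on all of $I$. Hence $\|u(t)\|_1\le NR$ on $I$, so that $T_*>1$, and by iteration $T_*=\infty$. From \eqref{eq:scaling} and \eqref{eq:w},
\[
\GG(u(t))\le G(N)+\log(2R)\le\GG(u_0)+\log N_0+2C_0R+\log(2R),
\]
which is the first bound in \eqref{eq:apriori}. For the second, the definition of $R$ provides $t_0\in[0,1)$ with $\|u(t_0)\|_1\le CR$. We repeat the argument on $[t_0,1]$ with the same $R$, and use $\GG(u(t_0))\le\log(1+CR)$.
\end{proof}

\subsection{Moments of the Energy}

The following estimates are standard.

\begin{lemma}\label{lem:moments}
There are $\kappa_0>0$ and $\theta\in(0,1)$ such that for $0<\kappa\le\kappa_0$,
\begin{equation}\label{eq:expmom}
\E\,e^{\kappa R^2}\le Ce^{3\kappa\|u_0\|^2},\qquad \E\,e^{\kappa\|u(1)\|^2}\le Ce^{\theta\kappa\|u_0\|^2}.
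\end{equation}
Moreover, for $t\ge1$ and for deterministic $h\in\HH$ with $\|h\|_\HH\le1$,
\begin{equation}\label{eq:second}
\E\|u(t)\|^2\le\theta\|u_0\|^2+C,\qquad \E\|S(u_0,W+h)\|^2\le C(1+\|u_0\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\min m$, $\theta=e^{-\lambda}$ and $|\sigma|^2=\sum\|\sigma_j\|^2$. By the It\^o formula,
\begin{equation}\label{eq:ito}
d\|u\|^2+2\|A^{1/2}u\|^2dt=|\sigma|^2dt+dM,\qquad d\langle M\rangle\le4|\sigma|^2\|u\|^2dt.
\end{equation}
This gives \eqref{eq:second}, since the shift by $h$ only adds $2\langle\sigma h',u\rangle dt$. By the exponential martingale inequality, each of the variables
\[
X=\sup_{t\le1}\Bigl(M_t-\int_0^t\|A^{1/2}u\|^2ds\Bigr),\qquad X'=\int_0^1e^{\lambda s}\bigl(dM_s-\lambda\|u\|^2ds\bigr)
\]
exceeds $y>0$ with probability at most $e^{-cy}$. Now \eqref{eq:expmom} follows from $R^2\le1+3(\|u_0\|^2+|\sigma|^2+X)$ and $e^\lambda\|u(1)\|^2\le\|u_0\|^2+C+X'$.
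\end{proof}

Iterating \eqref{eq:expmom} with Jensen's inequality, we see that every solution satisfies
\begin{equation}\label{eq:uniform}
\sup_{j\in\mathbb N}\E\,e^{\kappa_0\|u(j)\|^2}<\infty,\qquad \sup_{t\ge0}\E\,e^{\kappa_0\|u(t)\|^2/3}<\infty.
\end{equation}

\section{Stability in the Energy Norm. Existence of an Invariant Measure}

The constant in the next estimate depends on only one of the two solutions.

\begin{proposition}[\bf Stability in $H$]\label{prop:stab}
Let $u$ and $\tilde u$ be the solutions corresponding to $(u_0,W)$ and $(u_0+\rho_0,W+h)$, where $u_0,\rho_0\in V$ and $h\in\HH$. Then $\rho=\tilde u-u$ satisfies
\begin{equation}\label{eq:stab}
\sup_{[0,1]}\|\rho\|^2+\int_0^1\|A^{1/2}\rho\|^2dt\le e^{2K}\bigl(\|\rho_0\|^2+\|h\|_\HH^2\bigr),
\end{equation}
where $K=K(u_0,W)=Cg(U)^4R^2$ and $U=1+\sup_{[0,1]}\|u\|_1$. If \eqref{eq:Grate} holds, then for every $\kappa>0$,
\begin{equation}\label{eq:K}
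K\le C_\kappa\exp\bigl(\kappa\,\GG(u_0)^2+\kappa R^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_t\rho+A\rho+B(\tilde u,\rho)+B(\rho,u)=\sigma h'$. Hence, for any $N\ge1$,
\[
\frac12\ddt\|\rho\|^2+\|A^{1/2}\rho\|^2\le2\int|\nabla u|\bigl(|P_N\rho|^2+|Q_N\rho|^2\bigr)dx+C|h'|\,\|\rho\|.
\]
Take $N=\Lambda^2Ug(U)^2$ with $\Lambda\ge1$, so that $g(N)\le\Lambda g(U)^2$ by \eqref{eq:scaling}. Since $H^{3/4}\subset L^4$,
\[
\int|\nabla u||Q_N\rho|^2dx\le CU\|Q_N\rho\|_{3/4}^2\le C\frac{Ug(N)}N\|A^{1/2}\rho\|^2\le\frac C\Lambda\|A^{1/2}\rho\|^2.
\]
We fix $\Lambda$ so that $C/\Lambda\le1/8$. Next, \eqref{eq:m} and the Cauchy--Schwarz inequality give
\begin{gather*}
\|P_Nf\|_{5/4}\le Cg(N)^{1/2}\|A^{1/2}f\|,\qquad \|Q_Nf\|_1\le Cg(N)^{1/2}N^{-1/4}\|A^{1/2}f\|,\\
\|P_Nf\|_{L^\infty}\le CN^{1/4}\|P_Nf\|_{5/4}.
\end{gather*}
Together with $H^{1/4}\subset L^{12/5}$ and $H^{5/4}\subset L^{12}$, these bounds yield
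\begin{align*}
\int|\nabla u||P_N\rho|^2dx&\le\bigl(\|\nabla P_Nu\|_{L^{12/5}}\|P_N\rho\|_{L^{12}}+\|Q_Nu\|_1\|P_N\rho\|_{L^\infty}\bigr)\|\rho\|\\
&\le Cg(N)\|A^{1/2}u\|\,\|A^{1/2}\rho\|\,\|\rho\|.
\end{align*}
By Young's inequality,
\[
\ddt\|\rho\|^2+\|A^{1/2}\rho\|^2\le C\bigl(1+g(U)^4\|A^{1/2}u\|^2\bigr)\|\rho\|^2+|h'|^2,
\]
and \eqref{eq:stab} follows from the Gr\"onwall lemma. Finally, \eqref{eq:Grate} says that $\log g(U)\le\eps G(U)^2+C_\eps$ for every $\eps>0$, and $G(U)\le\GG(u_0)+CR$ by Theorem~\ref{thm:apriori}. This proves \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For $u_0=0$, \eqref{eq:ito} gives $T^{-1}\int_0^T\E\|A^{1/2}u\|^2dt\le|\sigma|^2/2$. The sublevel sets of $\|A^{1/2}u\|$ are compact in $V$, because $m(k)/|k|^2\to\infty$. Thus the time averages of the laws of $u(t)$ are tight in $V$, and by the Feller property any limit point $\mu$ is invariant. By \eqref{eq:uniform}, $e^{\kappa_0\|u\|^2/3}$ is $\mu$-integrable. If $u_0$ has law $\mu$, then so does $u(1)$, which is smooth and satisfies $\|u(1)\|+\GG(u(1))\le CR$. The moment bound now follows from \eqref{eq:expmom}.
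\end{proof}

\section{The Control Problem}

In this section the noise is saturating. We show that a small shift of the noise contracts the distance between nearby solutions, at an average logarithmic rate which is as large as we wish.

A \emph{cell} is a finite intersection of subsets of $\Omega$ of the form $\{W^j(t)\in I\}$, where $0<t\le1$ and $I$ is an interval. A map $\Gamma:\Omega\to\mathcal L(H,\HH)$ is \emph{elementary} if it is constant on each member of a finite partition of $\Omega$ into cells.

\begin{proposition}[\bf Contraction by an Elementary Control]\label{prop:control}
Let $L,D>0$. There exist $r>0$ and a finite Borel partition of $\BB_L$ with the following property. To each piece there correspond an elementary map $\Gamma$ and a bounded measurable function $\xi:\Omega\to\RR$ with $\E\xi\le-D$, such that
\begin{equation}\label{eq:control}
\|S(u_0+\rho,W+\Gamma(W)\rho)-S(u_0,W)\|\le e^{K(u_0,W)+\xi(W)}\|\rho\|
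\end{equation}
for all $u_0$ in that piece, all $W\in\Omega$, and all $\rho\in V$ with $\|\rho\|\le r$.
\end{proposition}

The shift $\Gamma(W)\rho$ is not adapted. Its effect on the law of the noise is nevertheless easy to bound.

\begin{lemma}[\bf Cost of the Shift]\label{lem:shift}
If $\Gamma$ is elementary, then for all $\rho\in H$ and all bounded measurable $f:\Omega\to\RR$,
\[
|\E f(W+\Gamma(W)\rho)-\E f(W)|\le C_\Gamma\|\rho\|^{1/2}\bigl(\E f(W+\Gamma(W)\rho)^2+\E f(W)^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h_i$ be the value of $\Gamma\rho$ on the cell $O_i$. For a Borel set $E\subset\Omega$,
\[
\Prb(W+\Gamma(W)\rho\in E)=\sum_i\Prb(W\in O_i,\ W+h_i\in E).
\]
Each $W^j(t)$ has a bounded density, and $|h_i(t)|\le\|h_i\|_\HH$. So the probability that exactly one of $W$ and $W+h_i$ lies in $O_i$ is at most $C_\Gamma\|\rho\|$. Up to this error, the $i$-th term equals $\Prb(W+h_i\in O_i\cap E)$. By the Cameron--Martin theorem and Pinsker's inequality, this differs from $\Prb(O_i\cap E)$ by at most $\|h_i\|_\HH$. Hence the difference of the laws of $W+\Gamma(W)\rho$ and $W$ has total variation at most $C_\Gamma\|\rho\|$. We conclude by the Cauchy--Schwarz inequality with respect to its variation measure.
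\end{proof}

\subsection{The Linearized Equation}

Fix $u_0\in V$ and $W\in\Omega$, and let $u$ be the corresponding solution. Integration by parts and the Sobolev inequality give
\begin{equation}\label{eq:Bs}
|\langle\Bs(f_1,f_2),f_3\rangle|\le C\|f_1\|_1\|f_2\|_{1/2}\|f_3\|_1.
\end{equation}
Since $u\in C([0,1];V)$, the linear equation
\begin{equation}\label{eq:lin}
\partial_t\ell+A\ell+\Bs(u,\ell)=f
\end{equation}
is well posed in $C([0,1];H)\cap L^2(0,1;D(A^{1/2}))$ for $\ell(0)\in H$ and $f\in L^2(0,1;V^*)$. When $f=\sigma h'$ we write
\[
\ell(1)=\JJ\ell(0)+\CC h,\qquad \JJ\in\mathcal L(H,H),\quad\CC\in\mathcal L(\HH,H).
\]
The adjoint equation is
\[
-\partial_t\zeta+A\zeta=\Pi\Bigl(u\cdot\nabla\zeta+\sum_iu^i\nabla\zeta^i\Bigr).
\]
It is well posed backward in time in the same space, and
\begin{equation}\label{eq:dual}
\ddt\langle\ell,\zeta\rangle=\langle f,\zeta\rangle.
\end{equation}
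The right side of the adjoint equation has $L^2$ norm at most $C\|u\|_1\|\zeta\|_1^{1/2}\|\zeta\|_2^{1/2}$. The $H^1$ energy estimate therefore gives $\sup_{[0,1]}\|\zeta\|_1\le C\|\zeta(1)\|_1$, with $C$ depending on $u$.

\begin{lemma}[\bf Linearization in $H$]\label{lem:lin}
Fix $u_0\in\BB_L$ and $W\in\Omega$. The operator $\JJ$ is compact. For $\bar u_0\in\BB_L$, $\rho_0\in V$ and $h\in\HH$, put $\eps=\|\rho_0\|+\|h\|_\HH$. Then, as $\eps+\|\bar u_0-u_0\|\to0$,
\[
\|S(\bar u_0+\rho_0,W+h)-S(\bar u_0,W)-\JJ\rho_0-\CC h\|=o(\eps).
\]
\end{lemma}

Note that no bound on $\|\rho_0\|_1$ is assumed.

\begin{proof}
Constants here depend on $L$ and $W$. Let $\bar u$ be the solution corresponding to $(\bar u_0,W)$, and $\bar u+\rho$ the one corresponding to $(\bar u_0+\rho_0,W+h)$. By \eqref{eq:v} and Theorem~\ref{thm:apriori}, $\sup_{[0,1]}\|\bar u\|_1\le C$. Proposition~\ref{prop:stab} then gives
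\[
\|\rho\|_{L^\infty H}+\|\rho\|_{L^2V}\le C\eps,\qquad \|\bar u-u\|_{L^2V}\le C\|\bar u_0-u_0\|.
\]
The equation for $\rho$ is
\begin{equation}\label{eq:rho}
\partial_t\rho+A\rho+\Bs(\bar u,\rho)+B(\rho,\rho)=\sigma h'.
\end{equation}
Let $\ell$ solve \eqref{eq:lin} with $\ell(0)=\rho_0$ and $f=\sigma h'$.

\emph{Low frequencies.} The difference $\rho-\ell$ solves \eqref{eq:lin} with zero data and $f=-\Bs(\bar u-u,\rho)-B(\rho,\rho)$. Using \eqref{eq:dual} with $\zeta(1)=P_N(\rho(1)-\ell(1))$, and then \eqref{eq:Bs}, we find
\begin{equation}\label{eq:low}
\|P_N(\rho(1)-\ell(1))\|\le CN\bigl(\|\bar u_0-u_0\|+\eps\bigr)\eps.
\end{equation}

\emph{High frequencies.} Let $N\ge N_0$ and test \eqref{eq:rho} with $Q_N\rho$. Since $\langle B(\rho,\rho),Q_N\rho\rangle=\langle B(\rho,P_N\rho),Q_N\rho\rangle$,
\[
\frac12\ddt\|Q_N\rho\|^2+c\|Q_N\rho\|_1^2\le C\|\rho\|_{1/2}\|Q_N\rho\|_1+CN^{5/2}\|\rho\|^3.
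\]
We have $\|\rho\|_{1/2}\le N^{1/2}\|\rho\|+N^{-1/2}\|Q_N\rho\|_1$. For large $N$ it follows that
\[
\ddt\|Q_N\rho\|^2+cN^2\|Q_N\rho\|^2\le CN\eps^2+CN^{5/2}\eps^3.
\]
The same computation applies to $\ell$, without the cubic term. Thus
\begin{equation}\label{eq:high}
\|Q_N\rho(1)\|^2\le C\eps^2\bigl(N^{-1}+N^{1/2}\eps\bigr),\qquad \|Q_N\ell(1)\|^2\le C\eps^2N^{-1}.
\end{equation}
The second bound shows that $\JJ$ is compact. By \eqref{eq:low} and \eqref{eq:high}, the upper limit of $\|\rho(1)-\ell(1)\|/\eps$ is at most $CN^{-1/2}$, and $N$ is arbitrarily large.
\end{proof}

\begin{lemma}[\bf Dense Range]\label{lem:dense}
For every $u_0\in V$ and almost every $W$, the range of $\CC$ is dense in $H$.
\end{lemma}

\begin{proof}
For almost every $W$, the discrete quadratic covariations of $W^i$ and $W^j$ along the dyadic partitions of $[1/2,1]$ converge weakly, as measures, to $\delta_{ij}\,dt$. Fix such a path. Let $\zeta$ solve the adjoint equation with $\zeta(1)$ orthogonal to the range of $\CC$. By \eqref{eq:dual}, $\zeta(t)\perp E_0$ for all $t$.

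Suppose that $\zeta(t)\perp E_n$ on $[1/2,1]$, and let $\psi\in E_n$. Differentiating $\langle\zeta(t),\psi\rangle=0$ and writing $u=v+\sigma W$, we obtain on this interval
\begin{equation}\label{eq:wiener}
b_0(t)+\sum_{j=1}^db_j(t)W^j(t)=0,\qquad b_0=\langle\zeta,A\psi+\Bs(v,\psi)\rangle,\quad b_j=\langle\zeta,\Bs(\sigma_j,\psi)\rangle.
\end{equation}
Each coefficient has the form $\langle\zeta,\chi\rangle$ with $\chi\in C^1([1/2,1];H^s)$ for all $s$, by Proposition~\ref{prop:local}. It is therefore $C^1$, with derivative $\langle\zeta,\partial_t\chi+A\chi+\Bs(u,\chi)\rangle$. Consequently the dyadic quadratic variation of the left side of \eqref{eq:wiener} equals $\int_{1/2}^1\sum_{j\ge1}b_j^2\,dt$, and this must vanish. So $\zeta(t)\perp E_{n+1}$ on $[1/2,1]$. By induction and saturation, $\zeta(1)=0$.
\end{proof}

\subsection{Construction of the Control}

\begin{proof}[Proof of Proposition~\ref{prop:control}]
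Let $\eta=e^{-2D-4}$ and fix $u_0\in\BB_L$. Let $(\Gamma_i)_{i\ge1}$ be a sequence which is norm dense among the finite rank operators from $H$ to $\HH$, and put $\Gamma_0=0$. For almost every $W$, the operator $\JJ$ is compact and $\CC$ has dense range, so that $\|\JJ+\CC\Gamma_i\|<\eta$ for some $i\ge1$. These norms are measurable in $W$, because by Lemma~\ref{lem:lin} the vectors $(\JJ+\CC\Gamma_i)\rho$, $\rho\in V$, are limits of difference quotients of $S$.

Let $\iota(W)$ be the least such $i$ if it does not exceed $n$, and let $\iota(W)=0$ otherwise. We fix $n$ so that $\Prb(\iota\ne0)\ge7/8$, and set
\[
M=\max_{i\le n}\|\Gamma_i\|,\qquad \delta=\min\Bigl\{\frac18,\frac1{\log(2+M)}\Bigr\}.
\]
Finite unions of cells form an algebra which generates the Borel sets of $\Omega$. Hence there is an elementary map $\Gamma$, with values in $\{\Gamma_0,\dots,\Gamma_n\}$, such that $\Prb(\Gamma\ne\Gamma_\iota)\le\delta$. The event $E=\{\Gamma=\Gamma_\iota,\ \iota\ne0\}$ has probability at least $3/4$.

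For $r>0$ let $\Omega_r$ be the set of those $W$ for which
\[
\|S(\bar u_0+\rho,W+\Gamma(W)\rho)-S(\bar u_0,W)\|\le\eta\|\rho\|
\]
whenever $\bar u_0\in\BB_L$, $\rho\in V$, $\|\bar u_0-u_0\|\le r$ and $\|\rho\|\le r$. This set is relatively closed in each cell of the partition, so it is measurable. It increases as $r$ decreases, and $E\subset\bigcup_r\Omega_r$ by Lemma~\ref{lem:lin}. Choose $r$ with $\Prb(E\setminus\Omega_r)\le\delta$. Then
\[
\Prb(\Omega_r)\ge\tfrac12,\qquad \Prb(\{\Gamma\ne0\}\setminus\Omega_r)\le2\delta.
\]
Define $\xi=\log\eta$ on $\Omega_r$ and $\xi=\log(1+\|\Gamma\|)$ elsewhere. We have
\[
\E\xi\le\tfrac12\log\eta+2\delta\log(1+M)\le-D.
\]
Inequality \eqref{eq:control} holds at every point of $\BB_L$ within distance $r$ of $u_0$ in $H$. On $\Omega_r$ this is true by definition, and off $\Omega_r$ it follows from \eqref{eq:stab}. Since $\BB_L$ is compact in $H$, finitely many such neighborhoods cover it. We make them disjoint and take the smallest of the radii.
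\end{proof}

\section{Weak Irreducibility and Mixing}

We now assume the hypotheses of Theorem~\ref{thm:main} and fix an integer $p\ge1$, on which constants may depend.

\subsection{Returns to a Neighborhood of the Origin}

\begin{lemma}[\bf Weak Irreducibility]\label{lem:return}
Consider two solutions starting from $z\in V$ and from $0$, driven by independent noises. Let $\vartheta$ be the first integer time at which both have $L^2$ norm at most $\eps>0$. Then $\E\vartheta^p\le C_\eps(1+\|z\|)$.
\end{lemma}

\begin{proof}
For a pair of independent solutions let $\VV=1+\|u\|^2+\|\tilde u\|^2$. By \eqref{eq:second} there is $b>0$ with $\E\VV(t)\le\theta\VV(0)+b$ for all $t\ge1$. Suppose that $\VV(0)\le2b/(1-\theta)$. By \eqref{eq:v} there is an integer $n_0$ such that both solutions have norm at most $\eps$ at time $n_0$, provided that both noises stay small enough on $[0,n_0]$. This event has a fixed probability $p_0>0$.

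Let $\Lambda=2b/p_0$. For any initial pair, the expectation $\E[\VV(n_0)+\Lambda;\,\vartheta>n_0]$ is at most $\theta\VV(0)+(1-p_0/2)\Lambda$ in the case just considered, and at most $\frac{1+\theta}2\VV(0)+\Lambda$ otherwise. In both cases it is at most $\theta_1(\VV(0)+\Lambda)$, with a fixed $\theta_1<1$. By the Markov property, $\Prb(\vartheta>kn_0)\le C_\eps\theta_1^k(1+\|z\|^2)$. A probability does not exceed its square root, so $\Prb(\vartheta>kn_0)\le C_\eps\theta_1^{k/2}(1+\|z\|)$, and the lemma follows.
\end{proof}

\subsection{Contraction Along a Reference Solution}

Let $W_j=W(j+\cdot)-W(j)\in\Omega$, and let $\FF_j$ be generated by $W_0,\dots,W_{j-1}$. The reference solution is
\[
u_0=0,\qquad u_{j+1}=S(u_j,W_j).
\]
Write $R_j=R(u_j,W_j)$ and $K_j=K(u_j,W_j)$. Given $L$ and $D$, apply Proposition~\ref{prop:control}. If $u_j\in\BB_L$, let $\Gamma^j=\Gamma(W_j)$ and $\xi_j=\xi(W_j)$, where $\Gamma$ and $\xi$ belong to the piece containing $u_j$. Otherwise let $\Gamma^j=0$ and $\xi_j=0$. Finally set
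\[
Z_n=\sum_{j<n}(K_j+\xi_j).
\]

\begin{lemma}\label{lem:Z}
Let $q=2p+4$. One can choose $L$ and $D$ so that $\Prb(Z_n>-n)\le Cn^{-q}$ for all $n\ge1$. Moreover $\sup_j\E K_j^{2q}<\infty$.
\end{lemma}

\begin{proof}
We say that a statement depending on $n$ holds \emph{typically} if it fails with probability $O(n^{-q})$. By Burkholder's inequality, a sum of $n$ martingale differences which are bounded in $L^{2q}$ is typically at most $n$.

Let $\kappa=\kappa_0/(6q)$, $Y_j=e^{\kappa R_j^2}$ and $\Phi_j=e^{3\kappa\|u_j\|^2}$. By \eqref{eq:expmom} and \eqref{eq:uniform}, both sequences are bounded in $L^{2q}$, and
\[
\E[\Phi_{j+1}\mid\FF_j]\le C\Phi_j^\theta\le\tfrac12\Phi_j+C,\qquad \E[Y_j\mid\FF_j]\le C\Phi_j.
\]
Summing the first inequality shows that typically $\sum_{j<n}\Phi_j\le Cn$. The second then gives a constant $C_*$ such that typically
\begin{equation}\label{eq:Y}
\sum_{j<n}Y_j\le C_*n.
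\end{equation}
By Theorem~\ref{thm:apriori}, $\GG(u_j)\le CR_{j-1}$ for $j\ge1$. This has two consequences. First, \eqref{eq:K} with a sufficiently small exponent gives $K_j\le C(Y_{j-1}+Y_j)$, where $Y_{-1}=1$. So $K_j$ is bounded in $L^{2q}$, and \eqref{eq:Y} implies $\sum_{j<n}K_j\le C_1n$. Second, by \eqref{eq:G} we may fix $L$ so large that $u_j\notin\BB_L$ implies $Y_{j-1}>2C_*$. Then \eqref{eq:Y} implies that $u_j\in\BB_L$ for at least $n/2$ indices $j<n$.

Now take $D=2(C_1+2)$. The $\xi_j$ are uniformly bounded, and $\E[\xi_j\mid\FF_j]\le-D\,1_{\BB_L}(u_j)$. Hence typically $\sum_{j<n}\xi_j\le-Dn/2+n$, and so $Z_n\le-n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $L$ and $D$ as in Lemma~\ref{lem:Z}, and let $r$ be given by Proposition~\ref{prop:control}. Let $0<\eps\le\gamma\le\min\{r,1\}$, with $\gamma$ so small that $\gamma\|\Gamma^j\|\le1$ always. For $\phi$ as in the theorem, define
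\[
\Delta_t(z)=\PP_t\phi(z)-\PP_t\phi(0),\qquad \alpha(t)=\sup_{z\in V,\ \|z\|\le\eps}|\Delta_t(z)|,\qquad \beta(t)=\sup_{z\in V}\frac{|\Delta_t(z)|}{1+\|z\|}.
\]
We bound $\alpha$ in terms of $\beta$ by means of the control, and $\beta$ in terms of $\alpha$ by means of Lemma~\ref{lem:return}. No constant depends on $\phi$, and those in Step 1 do not depend on $\gamma$ or $\eps$.

\smallskip
\emph{Step 1: data near the origin.} Let $\|z\|\le\eps$, and define
\[
\tilde u_0=z,\qquad \tilde u_{j+1}=S(\tilde u_j,W_j+\Gamma^j\rho_j),\qquad \rho_j=\tilde u_j-u_j.
\]
Let $\tau\ge1$ be the first $j$ with $\|\rho_j\|>\gamma e^{-j}$. It is a stopping time for $(\FF_j)$. By \eqref{eq:control} and \eqref{eq:stab}, $\|\rho_j\|\le e^{Z_j}\eps$ for $j\le\tau$. Therefore
\begin{equation}\label{eq:tau}
\Prb(\tau=j)\le\Prb\bigl(Z_j+j>\log(\gamma/\eps)\bigr).
\end{equation}
On $\{\tau>j\}$ we have $\|\tilde u_j\|\le\|u_j\|+1$. Given $\FF_j$, the shift $\Gamma^j\rho_j$ then takes a bounded number of values, each of norm at most $1$. Applying \eqref{eq:second} to each value, we get
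\begin{equation}\label{eq:tildemom}
\E\bigl[\|\tilde u_{j+1}\|^2+\|S(\tilde u_j,W_j)\|^2\mid\FF_j\bigr]\le C(1+\|u_j\|^2)\quad\text{on }\{\tau>j\}.
\end{equation}

Fix $t\ge0$, and let $n=\lfloor t\rfloor$ and $\psi_j=\PP_{t-j}\phi$ for $j\le n$. Since $\psi_j(u_j)$ is a martingale, $\PP_t\phi(0)=\E\psi_{\tau\wedge n}(u_{\tau\wedge n})$. Telescoping $\psi_j(\tilde u_j)$, we obtain
\begin{equation}\label{eq:telescope}
\begin{split}
\Delta_t(z)={}&\E\bigl[\psi_{\tau\wedge n}(\tilde u_{\tau\wedge n})-\psi_{\tau\wedge n}(u_{\tau\wedge n})\bigr]\\
&-\sum_{j<n}\E\bigl[\psi_{j+1}(\tilde u_{j+1})-\psi_{j+1}(S(\tilde u_j,W_j));\ \tau>j\bigr].
\end{split}
\end{equation}
To the $j$-th term of the sum we apply Lemma~\ref{lem:shift}, conditionally on $\FF_j$, with $f=\Delta_{t-j-1}(S(\tilde u_j,\cdot))$. By \eqref{eq:tildemom} and \eqref{eq:uniform}, this term is at most $C(\gamma e^{-j})^{1/2}\beta(t-j-1)$ in absolute value.

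Consider next the first expectation in \eqref{eq:telescope}. On $\{\tau=j\}$, with $1\le j\le n$, the integrand is bounded by $\beta(t-j)(2+\|u_j\|+\|\tilde u_j\|)$. By \eqref{eq:tildemom} and the Cauchy--Schwarz inequality, this event contributes at most $C\,\Prb(\tau=j)^{1/2}\beta(t-j)$. On $\{\tau>n\}$ we use \eqref{eq:stab} on the interval $[n,t]$ and the Lipschitz property of $\phi$. This event contributes at most
\[
\E\min\{2,e^{K_n-n}\}\le e^{-n/2}+2\,\Prb(K_n>n/2)\le C(1+t)^{-p}.
\]
Together with \eqref{eq:tau}, these bounds give
\begin{equation}\label{eq:renewal}
\alpha(t)\le C(1+t)^{-p}+\sum_{1\le j\le t}c_j\,\beta(t-j),
\end{equation}
where
\[
c_j=C(\gamma e^{-j})^{1/2}+C\,\Prb\bigl(Z_j+j>\log(\gamma/\eps)\bigr)^{1/2}.
\]
By Lemma~\ref{lem:Z}, the second term in $c_j$ is at most $Cj^{-p-2}$. It tends to zero with $\eps$ when $j$ and $\gamma$ are fixed. By dominated convergence we may choose first $\gamma$ and then $\eps$ so that
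\begin{equation}\label{eq:small}
\sum_{j\ge1}(1+j)^pc_j\le\frac18.
\end{equation}

\smallskip
\emph{Step 2: general data.} With this $\eps$, let $\vartheta$ be as in Lemma~\ref{lem:return}. The Markov property gives, for every $z\in V$,
\begin{equation}\label{eq:global}
|\Delta_t(z)|\le2\,\Prb(\vartheta>t)+2\,\E\bigl[\alpha(t-\vartheta);\ \vartheta\le t\bigr].
\end{equation}
Let $\pi(t)=(1+t/T)^p$ with $T\ge1$, so that $\pi(s+t)\le\pi(s)\pi(t)$. Since $\vartheta$ is an integer, $\pi(\vartheta)\le1+2^p\vartheta^p/T$. By Lemma~\ref{lem:return} we may fix $T$ so that $\E\pi(\vartheta)\le2(1+\|z\|)$ for all $z$.

For $t_*>0$ let $\alpha_*=\sup_{t\le t_*}\pi(t)\alpha(t)$, which is finite. For $t\le t_*$, \eqref{eq:global} gives $\pi(t)|\Delta_t(z)|\le2(1+\alpha_*)\E\pi(\vartheta)$. Hence
\[
\pi(t)\beta(t)\le4(1+\alpha_*).
\]
Inserting this in \eqref{eq:renewal} and using \eqref{eq:small}, we get $\alpha_*\le C+\frac12(1+\alpha_*)$. Thus $\alpha_*$ is bounded independently of $t_*$, and
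\[
\beta(t)\le C_p(1+t)^{-p}.
\]

\smallskip
\emph{Step 3: conclusion.} If $\mu'$ is any invariant probability measure, then by dominated convergence
\[
\int\phi\,d\mu'-\PP_t\phi(0)=\int\Delta_t\,d\mu'\to0.
\]
So $\int\phi\,d\mu'$ does not depend on $\mu'$. The norms of $H$ and $V$ generate the same Borel sets on $V$, and therefore $\mu'=\mu$. The same identity for $\mu$, together with $\int\|u\|\,d\mu<\infty$, proves \eqref{eq:mixing}.

Finally, fix a solution and let $t\ge2$. By \eqref{eq:expmom} and \eqref{eq:uniform}, the quantities $R$ for the intervals $[t-2,t-1]$ and $[t-1,t]$ are bounded in probability, uniformly in $t$. By Theorem~\ref{thm:apriori} so is $\sup_{[t-1,t]}\|u\|_1$, and by Proposition~\ref{prop:local} so is $\|u(t)\|_{s+1}$. The laws of $u(t)$ are thus tight in $H^s$, and \eqref{eq:mixing} identifies their limit as $\mu$. \qed

\appendix

\section{Bound on the Nonlinear Term in the Weighted Norm}\label{app:tri}

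We use the antisymmetry of the triad interactions, which also underlies the shell model of \cite{BMR}.

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
Write $w_k=w(|k|)$ and $y_k=w_k|\hat u_k|$. All sums are over nonzero $k,l,n\in\ZZ^3$ with $k+l+n=0$. Since $\hat u_k\cdot n=-\hat u_k\cdot l$, exchanging $l$ and $n$ gives
\[
\langle B(u,u),w^2u\rangle=i\sum(\hat u_k\cdot l)(\hat u_l\cdot\hat u_n)w_n^2=\frac i2\sum(\hat u_k\cdot l)(\hat u_l\cdot\hat u_n)(w_n^2-w_l^2).
\]
The last summand is symmetric in $l$ and $n$. Therefore
\[
|\langle B(u,u),w^2u\rangle|\le\sum_{|l|\le|n|}\frac{|l|(w_n^2-w_l^2)}{w_kw_lw_n}\,y_ky_ly_n\le2\sum_{|l|\le|n|}\frac{w_n}{w_k}\,|l|\bigl(a(|l|)-a(|n|)\bigr)y_ky_ly_n.
\]
In this sum $|k|\le2|n|$, so that $w_n/w_k\le\max\{1,|n|/|k|\}\le2|n|/|k|$. By \eqref{eq:a} and \eqref{eq:scaling},
\[
|l|\bigl(a(|l|)-a(|n|)\bigr)\le\delta\int_{|l|}^{|n|}\frac{dr}{g(r)}\le\frac\delta{g(|n|)}\int_{|l|}^{|n|}\Bigl(\frac{|n|}r\Bigr)^{1/2}dr\le\frac{2\delta(|n|-|l|)}{g(|n|)}\le\frac{2\delta|k|}{g(|n|)}.
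\]
Hence
\[
|\langle B(u,u),w^2u\rangle|\le8\delta\sum_{|l|\le|n|}\frac{|n|}{g(|n|)}\,y_ky_ly_n.
\]
Suppose that $2^j\le|n|<2^{j+1}$. Then $|k|$ and $|l|$ are at most $2^{j+2}$, and one of them is at least $2^{j-1}$. Let $X_j^2$ be the sum of $y_k^2$ over $2^{j-1}\le|k|\le2^{j+2}$. By the Cauchy--Schwarz inequality, the sum of $y_ky_ly_n$ over these triads is at most
\[
2X_j^2\sum_{|k|\le2^{j+2}}y_k\le C2^{3j/2}\|wu\|X_j^2.
\]
It remains to observe that $\sum_{j\ge0}2^{5j/2}g(2^j)^{-1}X_j^2\le C\|A^{1/2}wu\|^2$, by \eqref{eq:m} and \eqref{eq:scaling}.
\end{proof}

\section{Saturation by Twelve Modes}\label{app:sat}

Computations of this kind go back to \cite{Romito}. We include one because our definition allows only interactions with forced modes.

\begin{lemma}
If $E_0$ contains all elements of $H$ with frequencies $|k|=1$, then the noise is saturating.
\end{lemma}

\begin{proof}
Let $E$ be the complexification of $\bigcup_nE_n$, and let $H_k=\{ae^{ik\cdot x}:a\in\mathbb C^3,\ a\cdot k=0\}$. We have
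\[
\Bs(ae^{ik\cdot x},be^{il\cdot x})=i\,\Pi\Bigl(\bigl[(a\cdot l)b+(b\cdot k)a\bigr]e^{i(k+l)\cdot x}\Bigr).
\]
Suppose that $n=k\times l\ne0$. For $a=n\times k$ and $b=n$, the square bracket equals $|n|^2n$. For $a=n\times k$ and $b=n\times l$ it equals $|n|^2\,n\times(l-k)$, whose inner product with $n\times(k+l)$ is $|n|^4(|l|^2-|k|^2)$. The vectors $n$ and $n\times(k+l)$ form an orthogonal basis of $(k+l)^\perp$. Consequently
\begin{equation}\label{eq:rule}
H_k\subset E,\quad |k|>|l|=1,\quad k\times l\ne0\qquad\Longrightarrow\qquad H_{k+l}\subset E.
\end{equation}

Let $e_1,e_2,e_3$ be any signed permutation of the standard basis. The first computation, with $k=e_1$ and $l=e_2$, shows that $e_3e^{i(e_1+e_2)\cdot x}\in E$. Its interactions with $(e_1\mp e_2)e^{ie_3\cdot x}$ produce the brackets $e_1-e_2$ and $e_1+e_2+2e_3$, whose projections span $(e_1+e_2+e_3)^\perp$. Thus $H_{e_1+e_2+e_3}\subset E$, and then $H_{e_1+e_2}\subset E$ by \eqref{eq:rule}. Adding unit vectors one at a time, \eqref{eq:rule} now reaches every $k$ with at least two nonzero coordinates. Each remaining point $je_1$ is reached from $je_1+e_2$.
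\end{proof}

\end{document}
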